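# Expressive Linear-Time Kernelization for $d$-Hitting Set by Splitting

Claude

*Autonomous unpublished manuscript*

**Abstract.** $d$-Hitting Set asks for at most $k$ vertices that meet all hyperedges of a hypergraph whose hyperedges have at most $d$ vertices. Van Bevern proved that it has an *expressive* problem kernel with $d!\,d^{d+1}(k+1)^d$ hyperedges that is computable in $O(dn+2^d d\,m)$ time. His proof and its later simplifications maintain a table indexed by all subsets of all hyperedges.

We give a short, self-contained proof without such a table. A six-line recursion runs the Erdős–Rado argument on all branches at once, sending each hyperedge into only one branch. It keeps at most $d!\,(k+1)^d$ hyperedges, takes $O(n+d^2m)$ time, and certifies every deletion by a sunflower.

The same recursion also shortens the known reduction to $O(k^{d-1})$ vertices.

## 1 Introduction

We consider data reduction for the following problem, which is NP-hard for every constant $d\ge 2$.

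> **$d$-Hitting Set**
> *Input:* A hypergraph $H=(V,E)$ with $|e|\le d$ for all $e\in E$, and an integer $k\ge 0$.
> *Question:* Does some set of at most $k$ vertices intersect every $e\in E$?

The hyperedges typically model conflicts that have to be resolved by removing few elements, as in fault diagnosis or frequency assignment [4]. There may be far more conflicts than elements, so one wants to discard most of them quickly and without changing the small solutions.

**Known results.** The sunflower lemma of Erdős and Rado [8] gives problem kernels with $O(k^d)$ hyperedges [10, 12]. The exponent cannot be lowered unless the polynomial-time hierarchy collapses [7]. The proof of the lemma finds *one* sunflower in linear time [6, 9], but repeating this search after every deletion is too slow for a linear-time kernelization.

Van Bevern [4, Theorem 1] obtained an expressive problem kernel with $d!\,d^{d+1}(k+1)^d$ hyperedges and $d$ times as many vertices in $O(dn+2^d d\,m)$ time. His algorithm grows a sunflower around every subset of every hyperedge. The analysis bounds the sunflowers in the output, applies the sunflower lemma, and builds a partially initialized trie for looking up subsets.

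The simplest earlier linear-time kernelization that we know of is due to Fafianie and Kratsch [9]. They keep a hyperedge unless one of its subsets $C$ already lies in $(k+1)^{d-|C|}$ kept hyperedges. This leaves at most $(k+1)^d$ hyperedges. Deletions are justified by a counting lemma rather than by explicit sunflowers, and the running time relies on van Bevern's trie. Van Bevern and Smirnov [5] replaced the trie in both algorithms by index arrays, which they obtain by radix sorting all subsets of all hyperedges. There are also dynamic [2] and parallel [3] kernelizations.

Problem kernels with $O(k^{d-1})$ vertices are due to Abu-Khzam [1] and Moser [13], and were accelerated by van Bevern [4, Theorem 2]. Sheng and Xiao [15] recently obtained fewer vertices for $d\ge3$ by re-encoding the instance, so that their output is not a subgraph of the input.

**Our results.** We give a simpler proof of van Bevern's Theorem 1, including expressiveness and with better bounds. It uses no earlier result, no sorting, and no enumeration of subsets.

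| | Hyperedges | Time | Look-ups indexed by | Outputs sunflowers |
|---|---|---|---|---|
| van Bevern [4] | $d!\,d^{d+1}(k+1)^d$ | $O(dn+2^dd\,m)$ | vertex sets | yes |
| Fafianie and Kratsch [9] | $(k+1)^d$ | $O(dn+2^dd\,m)$ | vertex sets | no |
| Theorem 1 below | $d!\,(k+1)^d$ | $O(n+d^2m)$ | vertices | yes |

Recursing on the vertices of a maximal family of disjoint sets is the idea of Erdős and Rado [8]. Kernelizing by way of instances with smaller hyperedges was also attempted by Nishimura et al. [14], although their kernel is flawed (see [1]). Retaining $k+1$ petals of a sunflower in order to output a subgraph follows Kratsch [12]. Our contribution is the observation that the hyperedges can be *partitioned* among the branches of the Erdős–Rado recursion. The certificates, the size bound, and the running time can then all be read off one recursion tree.

**Preliminaries.** Throughout, $d\ge1$, $V=\{1,\dots,n\}$, and $E$ is a set of $m$ hyperedges, each given as a list of its vertices. As in [4], running times refer to a random access machine. A hypergraph $(V',E')$ is a *subgraph* of $H$ if $V'\subseteq V$ and $E'\subseteq E$. A vertex set *hits* a family of sets if it intersects each of them. It is a *hitting set* of a hypergraph if it consists of vertices of that hypergraph and hits its hyperedges. *Minimal* always means inclusion-minimal. A *kernelization* computes in polynomial time an equivalent instance, the *problem kernel*, whose size is bounded by a function of $k$. We never change $k$.

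**Paper outline.** Section 2 recalls what expressive means. Section 3 contains the whole proof of the main theorem. Section 4 derives the reduction of the number of vertices.

## 2 Expressive kernelization

Our certificates are the same as those in [4].

**Definition 1.** A *sunflower* with *core* $C$ is a set $P$ of hyperedges, its *petals*, such that all $p\in P$ contain $C$ and the sets $p\setminus C$ are pairwise disjoint.

**Definition 2** (van Bevern [4])**.** A kernelization that maps $(H,k)$ to $(G,k)$ is *expressive* if

(i) $G$ is a subgraph of $H$,

(ii) $G$ and $H$ have the same minimal hitting sets of size at most $k$, and

(iii) it also outputs a certificate for the equivalence of the two instances.

**Certifying data reduction.** A set that hits a sunflower with $k+1$ petals and avoids its core has to meet $k+1$ pairwise disjoint sets. Hence:

$$\text{A set of at most $k$ vertices that hits a sunflower with $k+1$ petals meets its core.}\tag{1}$$

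The deletion of a hyperedge $e$ is therefore certified by a sunflower in $G$ that has $k+1$ petals and whose core is contained in $e$.

## 3 A linear-time kernelization algorithm

In this section we prove the following theorem. Since $d^2\le 2^dd$, it implies [4, Theorem 1].

**Theorem 1.** *$d$-Hitting Set has an expressive kernelization that runs in $O(n+d^2m)$ time and outputs at most $d!\,(k+1)^d$ hyperedges and at most $d$ times as many vertices.*

Algorithm 1 is given a list $F$ of hyperedges that all contain a set $C$, and greedily grows a sunflower $P$ with core $C$. If it reaches $k+1$ petals, then the rest of $F$ is redundant. Otherwise, each rejected hyperedge shares a vertex $v\notin C$ with a petal. It is passed on to the larger core $C\cup\{v\}$ for just *one* such $v$.

**Algorithm 1.** Start with $E'=\emptyset$, call $\mathrm{Split}(\emptyset,E)$, and output $G=(V',E')$, where $V'=\bigcup_{e\in E'}e$.

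```
Split(C, F):
1   start with P, U, and all lists F_v empty     (local to this call)
2   for each e in F:
3       if e meets U:  pick one v in e ∩ U and append e to F_v
4       else:          add e to P and to E', and set U ← U ∪ (e \ C)
5       if |P| = k+1:  report (C, P, F \ P) and return
6   for each v in U with F_v nonempty:  Split(C ∪ {v}, F_v)
```

We say that a call *keeps* the hyperedges in its set $P$. In every call, all hyperedges in $F$ contain $C$, and $U\cap C=\emptyset$. Thus, a call at recursion depth $i$ has $|C|=i$, where the first call has depth $0$. In particular, the recursion terminates.

**Example 1.** Let $k=1$ and $E=(123,124,125,126,127,345)$, where $123$ stands for $\{1,2,3\}$, and let line 3 pick the smallest vertex. The first call keeps $123$, passes $345$ to the core $\{3\}$, where it is kept, and passes the rest to the core $\{1\}$. That call keeps $124$ and passes the rest to the core $\{1,2\}$. There, $125$ and $126$ are kept and certify the deletion of $127$.

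The output in this example still contains a sunflower with four petals. Overlooking sunflowers does no harm, because the size bound will come from the shape of the recursion alone. Theorem 1 follows from the next three propositions.

### 3.1 Correctness

We first check the three conditions of Definition 2.

**Proposition 1.** *The hypergraph $G$ is a subgraph of $H$ with the same minimal hitting sets of size at most $k$. The reports certify the deletion of every hyperedge in $E\setminus E'$.*

*Proof.* Clearly, $G$ is a subgraph of $H$. In every call, $U=\bigcup_{p\in P}(p\setminus C)$, and a hyperedge joins $P$ only if it avoids $U$. Thus, $P\subseteq E'$ is a sunflower with core $C$.

A call that does not report keeps or passes on each of its hyperedges. Hence, every $e\in E\setminus E'$ is listed in some report $(C,P,F\setminus P)$, where $C\subseteq e$ and $|P|=k+1$. This is the required certificate.

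By (1), a set of at most $k$ vertices therefore hits $E'$ if and only if it hits $E$. The same holds for its subsets, so the minimal such sets coincide. They lie in $V'$, since no other vertex helps to hit $E'$. ∎

### 3.2 Problem kernel size

Each call keeps at most $k+1$ hyperedges, so it suffices to count calls.

**Proposition 2.** *Every call has depth at most $d-1$, and at most $d!\,(k+1)^j$ calls have depth at most $j$. Consequently, $|E'|\le d!\,(k+1)^d$ and $|V'|\le d\,|E'|$.*

*Proof.* When line 6 makes a call with core $C\cup\{v\}$, this core lies in two distinct hyperedges: one in $F_v$ and the petal containing $v$. Distinct hyperedges share at most $d-1$ vertices, which bounds the depth.

A call at depth $i$ that reaches line 6 has at most $k$ petals. It therefore makes at most $|U|\le(d-i)k$ calls. So there are at most $d(d-1)\cdots(d-i+1)\,k^i\le d!\,k^i$ calls at depth $i$, and at most
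$$d!\,(1+k+\dots+k^j)\le d!\,(k+1)^j$$
calls at depth at most $j$. Taking $j=d-1$ and multiplying by $k+1$ bounds $|E'|$. The bound on $|V'|$ is immediate. ∎

### 3.3 Running time

It remains to use that line 3 picks only one vertex.

**Proposition 3.** *Algorithm 1, including its reports, takes $O(n+d^2m)$ time.*

*Proof.* Each hyperedge belongs to at most one call per depth, and thus to at most $d$ calls. It is therefore enough to spend $O(d)$ time per hyperedge in each call.

With each hyperedge $e$, store the list $e\setminus C$, removing $v$ from it when $e$ is appended to $F_v$. All calls share one array $A[1..n]$, which is initialized to nil once. During the loop in line 2, $A[v]$ points to the linked list $F_v$ if $v\in U$ and is nil otherwise. The list $F_v$ is created only when $v$ enters $U$. Lines 3 and 4 then amount to scanning $e\setminus C$, which takes $O(d)$ time.

Before returning or recursing, a call runs through a list of the at most $d|F|$ vertices in $U$, saves their pointers locally, and resets their entries of $A$ to nil. This takes $O(d|F|)$ time, as does writing a report. Finally, marking the vertices of the kept hyperedges yields $V'$ in $O(n+dm)$ time. ∎

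This completes the proof of Theorem 1. The implementation uses only linked lists and arrays of length $n$, so its space usage is $O(n+d^2m)$ as well.

## 4 Reducing the number of vertices in $O(k^{1.5d})$ additional time

The second theorem of van Bevern [4] gives up expressiveness to reach $2\,d!\,d^{d+1}(k+1)^{d-1}$ vertices. Its proof computes a maximal "weakly related" set of hyperedges, bounds it by a refined sunflower lemma, and then applies the matching argument of Abu-Khzam [1] and Moser [13]. Our recursion tree makes the first two steps unnecessary. We include their matching argument for completeness. The case $d=1$ can be solved outright in linear time.

**Theorem 2.** *Let $d\ge2$ and $N=d!\,(k+1)^d$. A problem kernel for $d$-Hitting Set with at most $N$ hyperedges and at most $(d+1)!\,(k+1)^{d-1}$ vertices is computable in $O(n+d^2m+N^{1.5})$ time.*

*Proof.* Run Algorithm 1. Let $X$ be the union of the hyperedges kept at depth at most $d-2$, let $I=V'\setminus X$, and let $K$ be the set of calls at depth $d-1$. By Proposition 2,
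$$|X|\le d\cdot d!\,(k+1)^{d-1}\qquad\text{and}\qquad |K|\le d!\,(k+1)^{d-1}.$$
The core $C_c$ of a call $c\in K$ has $d-1\ge1$ vertices. They come from petals kept by ancestors of $c$, so $C_c\subseteq X$. Thus, each hyperedge of $G$ that meets $I$ has the form $C_c\cup\{x\}$, where $x\in I$ and $c\in K$ is the call that kept it. Join $x$ to $c$ for each such hyperedge. In $O(n+dm)$ time, this gives a bipartite graph on $I\cup K$ with at most $N$ edges and $2N$ vertices.

The algorithm of Hopcroft and Karp [11] finds a maximum matching in a bipartite graph with $a$ vertices and $b$ edges in $O((a+b)\sqrt a)$ time. Use it to compute a maximum matching $M$. Obtain $G^*$ from $G$ by deleting the unmatched vertices of $I$ and the hyperedges containing them. At most $|X|+|K|$ vertices remain, which gives the claimed bound.

A hitting set of $G$ restricts to one of $G^*$. Conversely, let $S$ be a hitting set of $G^*$. Let $Z\subseteq I$ consist of the unmatched vertices of $I$ and the vertices of $I$ reachable from them by $M$-alternating paths. Since there is no augmenting path, every call $c$ with a neighbor in $Z$ is matched to some $x_c\in Z$. The hyperedge $C_c\cup\{x_c\}$ belongs to $G^*$, so $S$ meets $C_c$ or contains $x_c$.

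Replace each such $x_c\in S$ by a vertex of $C_c$. The resulting set is no larger than $S$. It meets all these cores, and hence every hyperedge of $G$ that meets $Z$. The other hyperedges of $G$ belong to $G^*$ and are hit by $S\setminus Z$, which we retained. Thus, $(G^*,k)$ is equivalent to $(G,k)$ and, by Proposition 1, to $(H,k)$. ∎

## 5 Conclusion

An expressive problem kernel for $d$-Hitting Set can be computed in linear time by trying each hyperedge against a single chain of at most $d$ cores, instead of against all of its subsets. This removes the set-indexed tables from the earlier proofs and makes the running time polynomial in $d$. We have not evaluated the algorithm experimentally.

Our size bound improves on van Bevern's by a factor of $d^{d+1}$, but exceeds that of Fafianie and Kratsch by a factor of $d!$. It would be interesting to know whether $(k+1)^d$ hyperedges can be reached in $d^{O(1)}(n+m)$ time when sunflower certificates are not required.
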